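\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\Cstar}{\mathrm{C}^*}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Five commutators in pure $\Cstar$-algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ng and Robert proved that, in a pure $\Cstar$-algebra whose 2-quasitraces are traces, every trace zero element is a sum of seven commutators with universal norm bounds. We give a short, direct proof, which yields five commutators and an explicit constant.
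\end{abstract}

\maketitle

\section{Introduction}
An element of a $\Cstar$-algebra is annihilated by all bounded traces exactly when it is a limit of sums of commutators \cite{CP}. Whether the limit can be dispensed with depends on the algebra. It can for simple unital AF algebras, by a theorem of Fack \cite{Fack} whose method was developed further by Thomsen \cite{Thomsen} and Marcoux \cite{Marcoux}. It cannot for certain simple nuclear algebras \cite{Robert}. Ng and Robert \cite{NR} obtained a positive answer from regularity of the Cuntz semigroup, assuming neither a unit nor simplicity. Recent work lowers the number of commutators for special simple unital algebras \cite{CM,Burgstaller}, but we know of no second proof of the general theorem. Our purpose is to give a simpler one.

We write $[x,y]=xy-yx$, and $[A,A]$ for the span of these elements in a $\Cstar$-algebra $A$. The algebra $A$ is \emph{pure} \cite{Winter} if its Cuntz semigroup is almost unperforated and almost divisible; the definitions are recalled in Section \ref{comparison}. Quasitraces are always lower semicontinuous and $[0,\infty]$-valued. The following statement contains \cite[Theorem 1.1]{NR}, which has seven commutators and an unspecified universal constant.

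\begin{theorem}\label{main}
Suppose that $A$ is pure and that every 2-quasitrace on $A$ is a trace. Each $h\in\overline{[A,A]}$ can be written as $h=\sum_{i=1}^5[x_i,y_i]$, where $x_i,y_i\in A$ and $\|x_i\|\cdot\|y_i\|\leq 10^8\|h\|$.
\end{theorem}

The proof in \cite{NR} has three stages. First, $h$ is approximated within $\|h\|/2$ by a universal number $N$ of commutators. This is done by contradiction in an infinite product of $\Cstar$-algebras, using the topology of the cone of 2-quasitraces and the realification of the Cuntz semigroup \cite[Section 3, Theorem 4.1, Corollary 4.3]{NR}. (See \cite[Theorem 6]{Ozawa} for the earlier exact $\mathcal Z$-stable case, and \cite{APRT} for a later treatment through ultrapowers.) Second, Fack's method makes the approximation exact; the orthogonal elements it needs come from the theory of soft elements. Third, Marcoux's matrix argument, which rests on Rosenblum's theorem, lowers the number of commutators to seven.

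We replace the first stage by a comparison of two diagonal matrices, whose entries are the horizontal slices of the positive and negative parts of a selfadjoint element. We keep Fack's idea of pushing $h$ along a sequence of orthogonal hereditary subalgebras, but we remove the $N$ commutators \emph{one at a time} on the way. The whole process is then a single telescoping sum, and the number of commutators it produces does not depend on $N$. So the third stage disappears. No products, topology on traces, soft elements or operator equations are used. Beyond elementary $\Cstar$-algebra theory, we quote only the standard facts recalled at the start of Section \ref{comparison}.

All the partial isometries in the argument come from one comparison theorem. Here $d_\tau(a)=\lim_n\tau(a^{1/n})$.

\begin{theorem}\label{exact}
Let $A$ be pure, $a,b\in(A\otimes\mathcal K)_+$ and $0<\gamma<1$. If $d_\tau(a)\leq\gamma d_\tau(b)$ for every 2-quasitrace $\tau$, then $a=x^*x$ for some $x\in\overline{b(A\otimes\mathcal K)}$.
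\end{theorem}

For $\gamma<1/2$ this is \cite[Lemma 4.5]{NR}, which builds on \cite[Theorem 4.4.1]{BRTTW}; for related exact embeddings of Hilbert modules see \cite[Lemma 7.4]{Ma}. From the first two papers we borrow the idea of placing pieces of $a$ in successive orthogonal complements, and from \cite{NR} that of reserving a spare element to deal with infinite traces. Those proofs embed the direct sum of the pieces, which loses a factor of two. We embed their sum.

Section \ref{chains} contains the telescoping argument, which is valid in every $\Cstar$-algebra. Theorem \ref{exact} is proved in Section \ref{comparison}, and Theorem \ref{main} in Section \ref{proofofmain}.

\section{Chains of commutators}\label{chains}
Throughout the paper $D=A\otimes\mathcal K$, and $A$ is identified with the corner $A\otimes e_{11}$. For $a\in D_+$ we put $\her(a)=\overline{aDa}$ and let $\chi(a)\in D^{**}$ be the support projection of $a$. Fix isometries $S_1,S_2,\ldots\in M(D)$ with orthogonal ranges, and set $\bigoplus_k a_k=\sum_kS_ka_kS_k^*$. In an infinite direct sum, the $a_k$ are first multiplied by positive scalars so that their norms tend to zero; the choice of scalars will not matter.

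Write $a\precsim b$ if $a=x^*x$ for some $x\in\overline{bD}$. In the polar decomposition $x=va^{1/2}$ we then have $v^*v=\chi(a)$ and $v\,\overline{aD}\subseteq\overline{bD}$. Taking $v_j=S_j^*v$ and $v_k=vS_k$, respectively, we obtain contractions in $D^{**}$ as follows:
\begin{align}
a\precsim b^{\oplus m}&\quad\text{gives}\quad
\textstyle\sum_{j=1}^m v_j^*v_j=\chi(a),\quad v_j\,\overline{aD}\subseteq\overline{bD};\label{column}\\
\textstyle\bigoplus_k a_k\precsim b&\quad\text{gives}\quad
v_k^*v_l=\delta_{kl}\chi(a_k),\quad v_k\,\overline{a_kD}\subseteq\overline{bD}.\label{row}
\end{align}

\begin{definition}
A \emph{pair} $(a,g)$ consists of $a\in D_+$ and $g\in\her(a)$. An \emph{$m$-link of weight $\kappa$} from $(a,g)$ to $(b,g')$ consists of elements $z_j\in\overline{aDb}$ and $w_j\in\overline{bDa}$, for $j=1,\dots,m$, of norm at most $\kappa^{1/2}$, such that
\[
g=\sum_{j=1}^m z_jw_j,\qquad g'=\sum_{j=1}^m w_jz_j.
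\]
\end{definition}

Note that $\|g'\|\leq m\kappa$. We use two kinds of links. The first, familiar from Fack's method (cf.\ \cite[Lemma 2.8]{NR}), moves an element into a smaller subalgebra. The second subtracts a commutator.

\begin{lemma}\label{links}
Let $(a,g)$ be a pair.
\begin{enumerate}[(i)]
\item If $a\precsim b^{\oplus m}$, there is an $m$-link of weight $\|g\|$ from $(a,g)$ to some pair $(b,g')$.
\item If $x,y\in\her(a)$ have norm at most $\lambda^{1/2}$, there is a $3$-link of weight $\|g\|+\lambda$ from $(a,g)$ to $(a,g-[x,y])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By polar decomposition, $g=g_1g_2$ with $g_1,g_2\in\her(a)$ of norm $\|g\|^{1/2}$. Take $z_j=g_1v_j^*$ and $w_j=v_jg_2$, with $v_j$ as in \eqref{column}.

(ii) The elements $\operatorname{Re}(g-xy)$ and $i\operatorname{Im}(g-xy)$ are normal, each with spectrum in a line through $0$. By functional calculus they have square roots $u_1,u_2\in\her(a)$, of norm at most $(\|g\|+\lambda)^{1/2}$. The link is
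\[
g=xy+u_1u_1+u_2u_2,\qquad g-[x,y]=yx+u_1u_1+u_2u_2.\qedhere
\]
\end{proof}

\begin{proposition}\label{telescope}
Let $(a_k,g_k)$, $k\geq0$, be pairs with $\bigoplus_{k\geq1}a_k\precsim a_0$. Suppose that for each $k$ there is a link of weight $\kappa_k$ from $(a_k,g_k)$ to $(a_{k+1},g_{k+1})$, which is a $2$-link for $k=0$ and a $3$-link for $k\geq1$. If $\kappa_k\to0$, then $g_0=\sum_{i=1}^5[x_i,y_i]$, with $x_i,y_i\in\her(a_0)$ and $\|x_i\|\cdot\|y_i\|\leq\sup_k\kappa_k$.
\end{proposition}

\begin{proof}
Let $z_{k,j},w_{k,j}$ form the $k$th link, and take $v_1,v_2,\dots$ as in \eqref{row}, with $b=a_0$. For $j=1,2,3$ put
\[
Z_j=\sum_{k\geq1}v_kz_{k,j}v_{k+1}^*,\qquad W_j=\sum_{k\geq1}v_{k+1}w_{k,j}v_k^*.
\]
In each series the terms lie in $\her(a_0)$, and they have orthogonal left supports and orthogonal right supports. Hence the series converge in norm, and their sums have norm at most $\sup_k\kappa_k^{1/2}$. By \eqref{row}, all cross terms in $Z_jW_j$ and $W_jZ_j$ vanish. Therefore
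\[
\sum_{j=1}^3[Z_j,W_j]=\sum_{k\geq1}v_kg_kv_k^*-\sum_{k\geq1}v_{k+1}g_{k+1}v_{k+1}^*=v_1g_1v_1^*.
\]
The first link supplies the other two commutators:
\[
\sum_{j=1}^2[z_{0,j}v_1^*,\,v_1w_{0,j}]=g_0-v_1g_1v_1^*.\qedhere
\]
\end{proof}

\section{Exact comparison of positive elements}\label{comparison}
The Cuntz semigroup $\Cu(A)$ consists of the classes $[a]$ of elements $a\in D_+$, where $[a]\leq[b]$ means that $r_n^*br_n\to a$ for some $r_n\in D$, and $[a]+[b]=[a\oplus b]$. We write $\xi'\ll\xi$ if every increasing sequence with supremum at least $\xi$ eventually dominates $\xi'$. The semigroup is \emph{almost unperforated} if $(n+1)\xi\leq n\eta$ implies $\xi\leq\eta$. It is \emph{almost divisible} if, given $\xi'\ll\xi$ and $n\in\N$, some $\eta$ satisfies $n\eta\leq\xi$ and $\xi'\leq(n+1)\eta$.

Let $\QT(A)$ be the set of 2-quasitraces on $A$. Each extends uniquely to $D_+$, and traces extend to traces \cite[Remark 2.27(viii)]{BK}. We need the following standard facts, for which \cite{ArPT} is a general reference.
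\begin{enumerate}[label=(C\arabic*)]
\item $[a+b]\leq[a]+[b]$; if $a\in\her(b)_+$ then $[a]\leq[b]$; and $[(x^*x-\epsilon)_+]=[(xx^*-\epsilon)_+]$ for all $\epsilon\geq0$.
\item If $[a]\leq[b]$, then $(a-\epsilon)_+\precsim b$ for all $\epsilon>0$ \cite[Proposition 2.4]{Rordam}.
\item Increasing sequences in $\Cu(A)$ have suprema, which are compatible with addition, and $[(a-\epsilon)_+]\ll[a]=\sup_{\delta>0}[(a-\delta)_+]$ for $\epsilon>0$ \cite{CEI}. Each $d_\tau$ defines a map on $\Cu(A)$ that preserves addition, order and these suprema \cite[Section 4]{ERS}.
\item (Strict comparison.) If $\Cu(A)$ is almost unperforated, $0<\gamma<1$, and $d_\tau(a)\leq\gamma d_\tau(b)$ for all $\tau\in\QT(A)$, then $[a]\leq[b]$ \cite[Proposition 6.2]{ERS}.
\end{enumerate}

The next lemma is known (see \cite[Section 7.3]{APT}), but a direct proof is short.

\begin{lemma}\label{scaling}
Let $A$ be pure, $a\in D_+$ and $t>0$. There is $b\in D_+$ such that $d_\tau(b)=t\,d_\tau(a)$ for all $\tau\in\QT(A)$.
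\end{lemma}

\begin{proof}
Let $\xi_k=[(a-1/k)_+]$, and let $0<t_1<t_2<\cdots$ converge to $t$. Given $k$, pick $m,n\in\N$ with $t_k\leq\frac m{n+1}<\frac mn<t_{k+1}$, and then $\eta$ with $n\eta\leq\xi_{k+1}$ and $\xi_k\leq(n+1)\eta$. With $\eta_k=m\eta$ and $\gamma_k=m/(nt_{k+1})<1$, we have
\[
t_kd_\tau(\xi_k)\leq d_\tau(\eta_k)\leq\gamma_kt_{k+1}d_\tau(\xi_{k+1})\qquad(\tau\in\QT(A)).
\]
Thus $d_\tau(\eta_k)\leq\gamma_kd_\tau(\eta_{k+1})$, and $(\eta_k)$ is increasing by (C4). Take $[b]=\sup_k\eta_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Choose $n\in\N$ with $\gamma<n/(n+3)$, and $s\in D_+$ with $d_\tau(b)=(n+3)d_\tau(s)$ for all $\tau$. By (C4), $[a]\leq n[s]$ and $2[s]\leq[b]$. Call $x\in\overline{bD}$ \emph{admissible} if $x^*x\leq a$ and there is $c\in\her(b)_+$ with $cx=0$ and $2[s]\leq[c]$. Then $0$ is admissible. We first show that a small piece can be added to $x^*x$ without using up the room $c$.

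\smallskip
\emph{Claim. Let $x$ be admissible and $\epsilon>0$, and let $p\in D_+$ satisfy $[p]\leq[s]$ and $x^*x+p\leq a$. There is an admissible $x'$ such that}
\[
0\leq x^*x+p-x'^*x'\leq3\epsilon,\qquad\|x'-x\|\leq\|p\|^{1/2}+(2\epsilon)^{1/2}.
\]

Put $r=x^*x+(p-\epsilon)_+$. Since $[r]\leq[a]\leq n[s]$, (C3) gives $\delta>0$ such that $[(r-\epsilon)_+]\leq n[(s-\delta)_+]$. Let $c$ witness the admissibility of $x$. Applying (C2) and \eqref{row} to $[p\oplus\frac\epsilon\delta s]\leq[c]$, we find $y\in\overline{cD}$ and $q\in\her(c)_+$ with
\[
y^*y=(p-\epsilon)_+,\qquad[q]=[(s-\delta)_+],\qquad qy=0.
\]
As $cx=0$, the element $u=x+y\in\overline{bD}$ satisfies $u^*u=r$ and $qu=0$. Let $u=vr^{1/2}$ be its polar decomposition, and set $x'=v(r-2\epsilon)_+^{1/2}\in\overline{bD}$. Then $x'^*x'=(r-2\epsilon)_+\leq a$ and $\|x'-u\|\leq(2\epsilon)^{1/2}$, which gives both estimates.

It remains to find a witness for $x'$. Let $f\colon[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\epsilon]$ and to $0$ on $[2\epsilon,\infty)$. Put $F=f(uu^*)\in M(D)$ and $c'=FbF\in\her(b)$. Then $Fx'=0$, so $c'x'=0$. From $b=b^{1/2}F^2b^{1/2}+b^{1/2}(1-F^2)b^{1/2}$ and (C1) we get
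\[
[b]\leq[c']+[(uu^*-\epsilon)_+]\leq[c']+n[q].
\]
Moreover $[q]\leq[s]$, and $[q]\leq[c']$ because $q=FqF\in F\her(b)F\subseteq\her(c')$. Hence
\[
(n+3)d_\tau(s)\leq d_\tau(c')+n\min\{d_\tau(s),d_\tau(c')\}.
\]
If $d_\tau(c')<\infty$, all terms are finite and we may cancel. So $3d_\tau(s)\leq d_\tau(c')$ for every $\tau$, and $2[s]\leq[c']$ by (C4). The claim is proved.

\smallskip
Now let $x$ be admissible, with $\|a-x^*x\|\leq\rho$ for some $\rho>0$, and let $\epsilon>0$. By (C2), $(a-x^*x-\epsilon)_+=z^*z$ for some $z\in\overline{s^{\oplus n}D}$. This is the sum of the $n$ elements $p_i=(S_i^*z)^*(S_i^*z)$, which satisfy $[p_i]\leq[s]$ and $\|p_i\|\leq\rho$. Apply the claim to $p_1,\dots,p_n$ in turn. This is legitimate because $x^*x+\sum_ip_i\leq a$ and the claim approximates from below. For small enough $\epsilon$, the resulting admissible element $\tilde x$ satisfies
\[
\|a-\tilde x^*\tilde x\|\leq(3n+1)\epsilon\leq\rho/4,\qquad\|\tilde x-x\|\leq2n\rho^{1/2}.
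\]
Iterating from $x=0$ produces a Cauchy sequence in $\overline{bD}$. Its limit $x$ satisfies $x^*x=a$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofofmain}
From now on $A$ is pure and its 2-quasitraces are traces. If $\tau\in\QT(A)$ and $d_\tau(b)<\infty$, then $\tau$ defines a bounded linear trace on $\her(b)$, of norm $d_\tau(b)$. Call a pair $(b,g)$ \emph{null} if $\tau(g)=0$ for all such $\tau$. This property is preserved on taking real or imaginary parts of $g$, and on subtracting commutators of $\her(b)$.

\begin{lemma}\label{slicing}
Let $(b,g)$ be null, with $g=g^*$ and $\|g\|\leq n\in\N$. There are $n(n+2)$ contractions $x_{ij}\in\her(b)$ such that
\[
-g_-\leq g-\sum_{i,j}[x_{ij}^*,x_{ij}]\leq3.
\]
\end{lemma}

\begin{proof}
For $k=1,\dots,n$ let $f_k(t)=\min\{1,(t-k+1)_+\}$, and consider the slices $p_k=f_k(g)$ and $q_k=f_k(-g)$. These positive contractions add up to $g_+$ and to $g_-$, respectively. For $2\leq k\leq n$ we have $p_{k-1}p_k=p_k$ and $q_{k-1}q_k=q_k$. Put $q_{n+1}=q_{n+2}=b$ and
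\[
P=p_1\oplus\dots\oplus p_n,\qquad Q=q_1\oplus\dots\oplus q_{n+2}.
\]
Suppose that $d_\tau(b)<\infty$, and let $\alpha=\tau(g_+)=\tau(g_-)\leq nd_\tau(b)$. We have $d_\tau(p_1)\leq d_\tau(b)$, $d_\tau(p_k)\leq\tau(p_{k-1})$ for $k\geq2$, and $d_\tau(q_k)\geq\tau(q_k)$ for $k\leq n$. Therefore
\[
d_\tau(P)\leq\alpha+d_\tau(b),\qquad d_\tau(Q)\geq\alpha+2d_\tau(b),
\]
and so $d_\tau(P)\leq\frac{n+1}{n+2}d_\tau(Q)$. The last inequality is trivial when $d_\tau(b)=\infty$. By Theorem \ref{exact}, $P=X^*X$ for a contraction $X\in\overline{QD}$.

Let $x_{ij}=S_i^*XS_j\in\overline{q_iDp_j}\subseteq\her(b)$, for $i\leq n+2$ and $j\leq n$, be the entries of $X$. Then $\sum_{i,j}x_{ij}^*x_{ij}=\sum_jp_j=g_+$. On the other hand, $r_i=\sum_jx_{ij}x_{ij}^*=S_i^*XX^*S_i$ is a positive contraction in $\her(q_i)$. Thus $r_i\leq q_{i-1}$ for $2\leq i\leq n$, and $r_i\leq1$ for the other three indices. It follows that $0\leq\sum_ir_i\leq g_-+3$. Since $g-\sum_{i,j}[x_{ij}^*,x_{ij}]=\sum_ir_i-g_-$, the lemma follows.
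\end{proof}

\begin{corollary}\label{quarter}
Let $N=2496$. If $(b,g)$ is null, there are $x_i,y_i\in\her(b)$, of norm at most $(\|g\|/24)^{1/2}$, such that
\[
\Big\|g-\sum_{i=1}^N[x_i,y_i]\Big\|\leq\frac14\|g\|.
\]
\end{corollary}

\begin{proof}
We may assume that $\|g\|=24$. The lemma with $n=24$, applied to $\operatorname{Re}g$, leaves a remainder $g'$ with $-24\leq g'\leq3$. Applied to $-g'$, it leaves a remainder $g''$ with $-3\leq-g'_+\leq g''\leq3$. So $\operatorname{Re}g$ is within $3$ of a sum of $2\cdot24\cdot26=N/2$ commutators of contractions. The same holds for $i\operatorname{Im}g$.
\end{proof}

\begin{remark}
If (C2) is used in place of Theorem \ref{exact}, we get $X^*X=(P-\epsilon)_+$, and the upper bound in Lemma \ref{slicing} becomes $3+n\epsilon$. This version needs only strict comparison by traces. It therefore proves \cite[Corollary 4.3]{NR} in its full generality, with an explicit $N$.
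\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\|h\|=1$. Only countably many elements of $A$ are needed to express $h$ as a limit of sums of commutators, and they all lie in $\her(b_0)\subseteq A$ for some $b_0\in A_+$. The pair $(b_0,h)$ is then null.

By Lemma \ref{scaling}, there are $b_1,b_2,\ldots\in D_+$ such that, for all $\tau\in\QT(A)$,
\[
d_\tau(b_k)=t_kd_\tau(b_0),\qquad t_k=\tfrac43\big(\tfrac25\big)^k\qquad(k\geq1).
\]
Since $2t_1>1$ and $3t_{k+1}>t_k$, Theorem \ref{exact} gives $b_0\precsim b_1^{\oplus2}$ and $b_k\precsim b_{k+1}^{\oplus3}$ for $k\geq1$. Let $a_0,a_1,a_2,\dots$ be the sequence
\[
b_0,\ b_1,\ \dots,\ b_{11},\ \underbrace{b_{12},\dots,b_{12}}_{N+1},\ \underbrace{b_{13},\dots,b_{13}}_{N+1},\ \dots.
\]
The repetitions start late enough that
\[
\sum_{k\geq1}t_k+N\sum_{k\geq12}t_k=\tfrac89\Big(1+N\big(\tfrac25\big)^{11}\Big)<1.
\]
Hence $\bigoplus_{l\geq1}a_l\precsim a_0$, again by Theorem \ref{exact}.

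Starting from $(b_0,h)$, we build a chain of links along this sequence. Every pair in it will be null. Indeed, the condition $d_\tau(a_l)<\infty$ does not depend on $l$, and when it holds $\tau$ is a bounded trace on $\her(a_l+a_{l+1})$, so that $\tau(z_jw_j)=\tau(w_jz_j)$ for the elements of a link. Write $(b_k,h_k)$ for the pair at the first occurrence of $b_k$. The links are chosen by two rules.
\begin{itemize}
\item To pass from the last occurrence of $b_k$ to $b_{k+1}$, use Lemma \ref{links}(i), with $m=2$ if $k=0$ and $m=3$ otherwise. This multiplies the norm by at most $m$.
\item For $k\geq12$, apply Corollary \ref{quarter} to $(b_k,h_k)$. In the $N$ steps from $b_k$ to $b_k$, subtract the resulting commutators one at a time by Lemma \ref{links}(ii). What is left has norm at most $\|h_k\|/4$.
\end{itemize}
Thus $\|h_k\|\leq2\cdot3^{11}$ for $k\leq12$, and $\|h_{k+1}\|\leq\frac34\|h_k\|$ for $k\geq12$. Each commutator subtracted from $h_k$ has norm at most $\|h_k\|/12$. So every link starting at an occurrence of $b_k$ has weight at most $(1+N/12)\|h_k\|=209\|h_k\|$. The weights therefore tend to zero and are bounded by $209\cdot2\cdot3^{11}<10^8$. Proposition \ref{telescope} completes the proof.
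\end{proof}

\end{document}
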